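# Hennie's Theorems for One-Tape Quantum Turing Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical one-tape Turing machine needs time of order $n\log n$ to recognize a nonregular language, and time of order $n^2$ for some languages that two tapes decide in linear time. Both proofs inspect the crossing sequences of a single computation path, and neither applies when paths interfere. We prove both results for the quantum Turing machines of Bernstein and Vazirani, with arbitrary complex amplitudes and a head that moves in superposition.

First, a machine running in time $o(n\log n)$ runs in linear time, its acceptance probability is a rational series, and it recognizes only regular languages with bounded error. The threshold is optimal. In particular, the class 1-BQLIN of Tadaki, Yamakami and Lin is the class of regular languages.

Second, a machine running in time $T$ on inputs of length $3n$ yields a two-party protocol that exchanges $O(1+T/n)$ qubits. Hence inner product requires time $\Omega(n^2)$.

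## 1. Introduction

### 1.1. Context and Motivations

The Turing machine with a single tape, used for both input and work, is one of the few universal models with sharp time lower bounds. Two such bounds date from the 1960s.

The first is a *gap*. Linear-time machines recognize only regular languages [Hen65], and so do machines running in time $o(n\log n)$ [Tra64, Har68, Kob85]. The second is a *quadratic lower bound*. Some languages decidable in linear time on two tapes require time $\Omega(n^2)$ on one [Hen65]. Both rest on the *crossing sequence* at a boundary between cells, which lists the states in which the head crosses that boundary.

The quantum Turing machine (QTM) of Bernstein and Vazirani [BV97] is also a one-tape machine. Tadaki, Yamakami and Lin [TYL10] introduced the class 1-BQLIN of languages that it recognizes in linear time with bounded error. They extended Hennie's collapse to several classical models, but not to this class. To our knowledge, it has remained open whether 1-BQLIN contains a nonregular language. We also know of no superlinear lower bound for this model on a language that two tapes decide in linear time.

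There are two obstacles. The running time of a QTM is a property of its state vector, and does not bound the length of its computation paths, because long paths may cancel. Moreover, the head can cross a boundary with small amplitude at every step, and observing the crossings destroys the computation. These effects matter: Kondacs and Watrous [KW97] recognize $\{a^mb^m\}$ in linear time with a quantum head, provided that different branches may halt at different times.

### 1.2. Contributions

We call a QTM *synchronous* if its whole superposition halts at once, as required in [BV97, TYL10]. We prove the following.

- **Gap (Theorem 4.1).** Every QTM running in time $o(n\log n)$ runs in time $O(n)$. If it is synchronous with bounded error, or if it makes no error, then its language is regular. Thus 1-BQLIN $=$ REG (Corollary 4.4). Time $O(n\log n)$ suffices for a nonregular language (Example 2.3).
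- **Simulation (Theorem 5.1).** A synchronous QTM running in time $T$ on the inputs $x\#^ny$, with $|x|=|y|=n$, can be simulated to any fixed accuracy by two parties who hold $x$ and $y$ and exchange $O(1+T/n)$ qubits.
- **Lower bounds (Corollary 5.4).** Inner product requires time $\Omega(n^2)$, which matches the deterministic upper bound. Set disjointness requires time $\Omega(n^{3/2})$.

### 1.3. Overview

Both proofs cut the tape into regions. Since the head is in superposition, we describe each region when it holds the head and also when it does not. The latter case is recorded by a *vacuum* state.

For the gap, we attach a formal variable $z$ to each step, so that each input yields a polynomial. We then compare two estimates on the minors of the Hankel matrix of these polynomials. The time bound says that a minor has low degree. The decomposition into crossing sequences says that a nonzero minor built from the shortest possible words is divisible by a high power of $z$. A word of length $n$ contributes $o(n\log n)$ to the first estimate and $\Omega(n\log n)$ to the second. Hence all large minors vanish.

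For the simulation, a random boundary is visited for $O(T/n)$ steps on average, but these visits are spread over the whole run. We add up the states of the run at all times, with phases. The sum is a stationary solution of the dynamics, for which each half of the tape acts as a single local map. Alternating the two maps $O(1+T/n)$ times reproduces the output.

### 1.4. Related Work

The gap theorem for nondeterministic machines is proved in [TYL10], with the time bound imposed on every path. See [Pig09] for other time measures and [Gaj15] for the implication from $o(n\log n)$ to $O(n)$. Under the same convention, accepting-path counts are rational [TYL10, Kuz26]. These arguments first show that crossing sequences have bounded length, which is false for QTMs (Example 2.2). Yamakami [Yam15] showed that read-only two-way quantum automata that halt in finite time halt in linear time. Remscrim [Rem21] developed quantum crossing sequences for small-space machines whose heads are classical.

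Comparing two sizes of a Hankel determinant is the method of Borel and Dwork [Dwo60]. Lemma 4.2 is a finite form of Serre's estimate for Fredholm resolvents [Ser62]. The passage from finite rank to regularity is Rabin's compactness argument [Rab63].

The classical reduction from one-tape time to communication is described in [KN97]. Our quantum reduction uses the *transducers* of Belovs, Jeffery and Yolcu [BY23, BJY24], to whom the iteration in Section 5.3 is due. Feedback along a direct sum also appears in [Bar14], and Lemma 5.2 resembles the decoupling of quantum walks in [GNVW12]. To run a local operation on a head that may be absent, we specify its action on the empty input. This is the technique of vacuum extension [CK19], which is used for quantum control with loops in [BPP26].

Section 2 defines the model, and Section 3 expresses its behavior through crossing sequences. Sections 4 and 5 prove the two main theorems. Section 6 discusses their hypotheses, and Section 7 concludes.

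## 2. One-Tape Quantum Turing Machines

### 2.1. Definitions

A *QTM* $M$ has a finite set $Q$ of states with $|Q|\ge2$, an initial state $q_0$, and a set $Q_h\subseteq Q$ of halting states. Its finite tape alphabet $\Gamma$ contains the input alphabet $\Sigma$ and a blank $\square$. Its transition function
$$\delta:Q\times\Gamma\to\mathbb C^{Q\times\Gamma\times\{-1,0,1\}}$$
gives the amplitude of each choice of new state, written symbol and head move.

A *configuration* consists of a state, a head position in $\mathbb Z$, and a tape content with finitely many nonblank cells. Configurations form an orthonormal basis of a Hilbert space. The operator $U$ induced by $\delta$ on this space is required to be an isometry.

For $E\subseteq Q\times\Gamma$, let $\Pi_E$ project onto the configurations whose state and scanned symbol form a pair in $E$. Put $P=\Pi_{Q_h\times\Gamma}$ and $N=I-P$. A set $\mathrm{acc}\subseteq Q_h\times\Gamma$ specifies acceptance, and $\mathrm{rej}$ is its complement in $Q_h\times\Gamma$.

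On input $x$, the initial configuration $\varphi_0$ has state $q_0$, the head on cell $0$, and $x$ written from cell $0$ onwards. Define
$$\varphi_{t+1}=UN\varphi_t,\qquad \mathrm{time}(x)=\sup\{t:\varphi_t\ne0\},\qquad p_M(x)=\sum_t\|\Pi_{\mathrm{acc}}\varphi_t\|^2 .$$

The machine *runs in time* $T:\mathbb N\to\mathbb N$ if $\mathrm{time}(x)\le T(|x|)$ for all $x$. It then rejects with probability $1-p_M(x)$. It recognizes $L$ with *bounded error* if, for some $\varepsilon>0$, we have $p_M\ge\frac12+\varepsilon$ on $L$ and $p_M\le\frac12-\varepsilon$ outside $L$. It makes *no error* if this holds with $\varepsilon=\frac12$.

**Definition 2.1.** A time-bounded QTM is *synchronous* if, on every input $x$, we have $P\varphi_t=0$ for all $t<\mathrm{time}(x)$. It is *non-recurrent* if, on every input, $\langle\varphi_0|\varphi_t\rangle=0$ for all $t\ge1$.

Synchronous machines are non-recurrent. Indeed, for $1\le t\le t^*=\mathrm{time}(x)$ we have
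$$\langle\varphi_0|\varphi_t\rangle=\langle\varphi_{t^*-t}|\varphi_{t^*}\rangle=0,$$
since $\varphi_{t^*-t}$ is non-halting and $\varphi_{t^*}$ is halting. A machine that never enters $q_0$ from a non-halting state is also non-recurrent.

For $K\subseteq\mathbb C$, the class 1-BQLIN$_K$ consists of the languages recognized with bounded error by synchronous linear-time QTMs that have amplitudes in $K$ and halt with the head on cell $0$ [TYL10].

### 2.2. Examples

**Example 2.2 (Long paths that cancel).** Consider a machine that applies the Hadamard gate twice to a bit of its control. It halts if the bit is unchanged, and otherwise starts an arbitrarily long reversible computation. The two paths into the second case cancel. The machine is synchronous and runs in constant time, although its paths can have unbounded crossing sequences.

Suppose that each state of a deterministic machine is always entered with the same head move, and that its table $(\text{state},\text{read})\mapsto(\text{write},\text{new state})$ is injective. The table extends to a bijection, for which $U$ permutes the configurations. If the machine is time-bounded, it is therefore a synchronous QTM with no error.

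Every regular language has such a machine running in linear time. It sweeps right, recording the run of a finite automaton on a second track, and then carries the answer back to the first cell, which it has marked.

**Example 2.3 (A nonregular language in time $O(n\log n)$).** The following table recognizes $\{a^{2^k}:k\ge0\}$. Here $d\in\{0,1\}$ and $e\in\{0,1,\star\}$. The states inc, grow, seek and test are entered moving left, and all others moving right.

| State | Read $\mapsto$ (write, new state) |
|---|---|
| $q_0$ | $a\mapsto(\star,\text{next})$; $\square\mapsto(\square,q_{\rm rej})$ |
| next | $a\mapsto(a,\text{inc})$; $\square\mapsto(\square,\text{test})$ |
| inc | $1\mapsto(0,\text{inc})$; $0\mapsto(1,\text{back})$; $\star\mapsto(0,\text{grow})$ |
| grow | $\square\mapsto(\star,\text{back})$ |
| back | $0\mapsto(0,\text{back})$; $a\mapsto(a,\text{seek})$ |
| seek | $d\mapsto(d,\text{seek})$; $\star\mapsto(\square,\text{hold}_\star)$ |
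| hold$_e$ | $d\mapsto(e,\text{hold}_d)$; if $e\ne\star$, also $a\mapsto(e,\text{next})$ |
| test | $0\mapsto(0,\text{test})$; $1\mapsto(1,q_{\rm rej})$; $\star\mapsto(\star,q_{\rm acc})$ |

The table is injective. Whenever the machine is in state next on cell $i$, the binary expansion of $i$ ends on cell $i-1$, its leading digit is written $\star$, and the cells to its left are blank. On reading $a$, the machine increments this counter and shifts it right in $O(\log(i+1))$ steps. On reading $\square$, it tests whether the counter is a power of two.

## 3. Crossing Sequences with Amplitudes

### 3.1. Compact Series

For a polynomial or power series $g$ in $z$, let $\operatorname{ord}g$ be the least exponent occurring in $g$, with $\operatorname{ord}0=\infty$. Let $\bar g$ be obtained by conjugating the coefficients. Given matrices $(X_a)_{a\in\Sigma}$, write $X_w=X_{w_1}\cdots X_{w_n}$ for $w=w_1\cdots w_n$.

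**Definition 3.1.** Let $b\geq2$. A function $f:\Sigma^*\to\mathbb C[z]$ is *$b$-compact* if, for every $m\ge1$, there are a finite set $J$, a weight $h:J\to\mathbb N$, and a row vector $\lambda$, a column vector $\gamma$ and square matrices $X_a$ over $\mathbb C[z]$, all indexed by $J$, such that:

1. $|\{j\in J:h(j)<k\}|\le b^k$ for all $k\ge1$;
2. column $j$ of every $X_a$ is divisible by $z^{h(j)}$;
3. $f(w)\equiv\lambda X_w\gamma\pmod{z^m}$ for all $w\in\Sigma^*$.

Given a time-bounded QTM and $E\subseteq Q\times\Gamma$, define
$$f_E(x)=\sum_{s,t}\langle\varphi_s|\Pi_E|\varphi_t\rangle\,z^{s+t+2}.$$
For each configuration $\kappa$, put $g_\kappa=\sum_t\langle\kappa|\varphi_t\rangle z^{t+1}$. Then
$$f_E(x)=\sum_{\kappa:\ \Pi_E\kappa=\kappa}g_\kappa\bar g_\kappa. \tag{1}$$

**Proposition 3.2.** *The function $f_E$ is $|Q|^2$-compact.*

### 3.2. Local Runs

Fix an input $x$ of length $n$. Divide the tape into *regions*
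$$I_0=(-\infty,-1],\qquad I_i=\{i-1\}\ \ (1\le i\le n),\qquad I_{n+1}=[n,\infty).$$
Boundary $i$ separates $I_i$ from $I_{i+1}$.

A *path* is a finite sequence of transitions from the initial configuration, each executed in a non-halting state. We prefix every path with a fictitious step of amplitude $1$, in which the head crosses boundary $0$ to the right in state $q_0$. Then $g_\kappa$ is the sum, over paths ending in $\kappa$, of the amplitude times $z^{\text{number of steps}}$.

A *local run* of a region, with given initial content, is a finite sequence of events obeying the following rules.

- While the head is absent, the only possible event is an *entry* in some state. It takes place through the side by which the head last left, or through the left side if the head has not yet visited.
- While the head is present in a non-halting state, the possible events are the transitions of $M$. A transition that leaves the region is an *exit*, and any other is *internal*.
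- The head is initially absent, except that a run of $I_0$ begins with the fictitious exit.

The *amplitude* of a local run is the product of the amplitudes of its transitions. Its *crossing sequence* on a side lists the states in which the head crosses that side. Its *outcome* is the final content of the region, together with the state and relative position of the head, or the symbol $\mathrm{vac}$ if the head is absent.

**Lemma 3.3.** *Restriction to the regions is a bijection from paths to tuples of local runs whose crossing sequences agree at every boundary.*

*Proof.* A path restricts to such a tuple. Conversely, given a tuple, replay its events starting from the fictitious exit. We maintain two invariants. Adjacent runs have used the same number of crossings of their common boundary. Also, every region without the head can next be entered only through the side facing the head.

Suppose that the current run exits in state $q$. The neighboring run has an unused crossing of that boundary, and the first such crossing has state $q$. By the second invariant, this crossing is its next event. The replay therefore continues in exactly one way and preserves the invariants.

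The replay stops when the current run is exhausted with the head present. If another run had unused events, choose one closest to the head. Its next event would be an entry from an exhausted neighbor, contradicting the agreement of crossing sequences. Thus the replay uses every event, and it is inverse to restriction. ∎

*Proof of Proposition 3.2.* For $a\in\Sigma$, $s,s'\in Q^*$ and an outcome $o$, let
$$\mu_a(s,s';o)=\sum \text{amplitude}\cdot z^{\text{number of internal transitions}}.$$
The sum ranges over the local runs of a cell initially containing $a$ that have crossing sequences $s,s'$ and outcome $o$. Define $\mu_{\rm left}(s;o)$ and $\mu_{\rm right}(s;o)$ in the same way for the two blank half-lines.

There are finitely many local runs with given crossing sequences and a given number of internal transitions. Hence these sums, and all sums below, are well-defined formal power series.

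Every step either is internal or crosses one boundary. By Lemma 3.3, the series
$$\sum_{s_0,\dots,s_n}\mu_{\rm left}(s_0;o_0)\,z^{|s_0|}\left(\prod_{i=1}^n\mu_{x_i}(s_{i-1},s_i;o_i)\,z^{|s_i|}\right)\mu_{\rm right}(s_n;o_{n+1}) \tag{2}$$
equals $g_\kappa$ if the outcomes $o_0,\dots,o_{n+1}$ describe a configuration $\kappa$. It equals zero if they do not contain exactly one head.

Call an outcome *admissible* if the head is absent, or if its state and scanned symbol form a pair in $E$. Take $J=Q^*\times Q^*$ and $h(s,r)=|s|+|r|$. Summing over admissible outcomes, set
$$
\begin{aligned}
\lambda(s,r)&=z^{h(s,r)}\sum_o\mu_{\rm left}(s;o)\,\bar\mu_{\rm left}(r;o),\\
X_a\big((s,r),(s',r')\big)&=z^{h(s',r')}\sum_o\mu_a(s,s';o)\,\bar\mu_a(r,r';o),\\
\gamma(s,r)&=\sum_o\mu_{\rm right}(s;o)\,\bar\mu_{\rm right}(r;o).
\end{aligned}
$$
Equations (1) and (2) give $f_E(x)=\lambda X_x\gamma$.

The number of indices of weight less than $k$ is at most $\big(\sum_{i<k}|Q|^i\big)^2\le|Q|^{2k}$. Every term of $\lambda X_x\gamma$ that involves an index of weight at least $m$ vanishes modulo $z^m$. Removing those indices and truncating the entries modulo $z^m$ gives the data of Definition 3.1. ∎

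## 4. The $n\log n$ Gap

### 4.1. Main Result

Let $\mathbb F$ be a field. The *Hankel matrix* of $f:\Sigma^*\to\mathbb F$ is $(f(uv))_{u,v\in\Sigma^*}$. We call $f$ *rational* if $f(w)=\lambda X_w\gamma$ for some fixed finite-dimensional vectors and matrices over $\mathbb F$. We use two known results.

- A function is rational if and only if its Hankel matrix has finite rank (Carlyle–Paz and Fliess; see [BR11, Chapter 2]).
- If a language and its complement are both of the form $\{w:f(w)\ne0\}$ with $f$ rational over $\mathbb F$, then the language is regular [RR84].

**Theorem 4.1 (Gap).** *Let $M$ be a QTM running in time $o(n\log n)$.*

1. *$M$ runs in time $O(n)$.*
2. *If $M$ is synchronous, then $p_M$ is rational over $\mathbb R$.*
3. *If $M$ is synchronous and recognizes $L$ with bounded error, then $L$ is regular.*
4. *If $M$ recognizes $L$ with no error, then $L$ is regular.*

### 4.2. Vanishing of Hankel Minors

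Classically, $n$ distinct crossing sequences have total length $\Omega(n\log n)$. The next lemma is a form of this fact that survives cancellation.

**Lemma 4.2.** *Let $Y$ be a finite square matrix over $\mathbb C[z]$ whose column $j$ is divisible by $z^{h(j)}$. Suppose that $|\{j:h(j)<k\}|\le\beta^k$ for all $k\ge1$, where $\beta\ge2$. For every $n\ge0$, there is a monic polynomial $\pi_n$ of degree $n$, with coefficients in $\mathbb C[z]$, such that every entry of $\pi_n(Y)$ has order at least*
$$\sigma(n)=\log_\beta(n!)-n.$$

*Proof.* Write $\det(I-\zeta Y)=\sum_ie_i\zeta^i$, so that $e_0=1$. As formal series in $\zeta$,
$$\operatorname{adj}(I-\zeta Y)=\det(I-\zeta Y)\sum_{i\ge0}\zeta^iY^i.$$
The coefficient of $\zeta^n$ is $\pi_n(Y)=\sum_{i=0}^ne_iY^{n-i}$.

The entries of the adjugate are signed minors of $I-\zeta Y$. Each entry of $\pi_n(Y)$ is therefore a signed sum of products of $n$ entries of $Y$ taken from distinct columns. If those columns have weights $h_1\le\dots\le h_n$, then $i\le\beta^{h_i+1}$ for every $i$. Hence $\sum_ih_i\ge\sigma(n)$. ∎

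This lemma concerns powers of one matrix, whereas words give products of several. We bridge the difference by summing squared minors over all words of given lengths.

**Proposition 4.3.** *Let $f$ be $b$-compact, and suppose that $\deg f(w)\le D(|w|)$ with $D(n)=o(n\log n)$. Then the Hankel matrix of $f$ has finite rank over $\mathbb C(z)$.*

*Proof.* We may assume that $D$ is nonnegative and nondecreasing. For a tuple of words $\mathbf w=(u_1,\dots,u_k,v_1,\dots,v_k)$, put
$$\Delta(\mathbf w)=\det\big(f(u_iv_j)\big)_{i,j\le k}.$$
Suppose that the rank is at least $k$. Choose $\mathbf w$ of minimum total length with $\Delta(\mathbf w)\ne0$, and let $\mathbf n=(n_1,\dots,n_{2k})$ list the lengths of its words. We bound $k$ by a constant.

*Upper bound on the degree.* Since $D(|u|+|v|)\le D(2|u|)+D(2|v|)$,
$$\deg\Delta(\mathbf w)\le\sum_{i=1}^{2k}D(2n_i). \tag{3}$$

*Sums of squares.* For $\mathbf l\in\mathbb N^{2k}$, let
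$$\Phi(\mathbf l)=\sum_{\mathbf w'}\Delta(\mathbf w')\,\overline{\Delta(\mathbf w')},$$
where $\mathbf w'$ ranges over the tuples with lengths $\mathbf l$. By minimality, $\Phi(\mathbf l)=0$ whenever $\sum_il_i<\sum_in_i$. The lowest coefficient of each nonzero summand is positive, so these coefficients cannot cancel. Therefore
$$\operatorname{ord}\Phi(\mathbf n)\le2\operatorname{ord}\Delta(\mathbf w)\le2\deg\Delta(\mathbf w). \tag{4}$$

*Lower bound on the order.* Take the data of Definition 3.1 for some $m>2\deg\Delta(\mathbf w)$. The form
$$\Lambda(A_1,\dots,A_{2k})=\det\big(\lambda A_iA_{k+j}\gamma\big)_{i,j\le k}$$
is $\mathbb C[z]$-linear in each of its $2k$ matrix arguments. Let $\bar\Lambda$ be the form with conjugated coefficients. There is a multilinear form $\Lambda'$ over $\mathbb C[z]$, on matrices indexed by $J\times J$, such that
$$\Lambda'(A_1\otimes B_1,\dots,A_{2k}\otimes B_{2k})=\Lambda(A_1,\dots,A_{2k})\,\bar\Lambda(B_1,\dots,B_{2k}).$$

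Put $Y=\sum_aX_a\otimes\bar X_a$. Since $Y^l=\sum_{|w|=l}X_w\otimes\bar X_w$, we have
$$\Phi(\mathbf l)\equiv\Lambda'(Y^{l_1},\dots,Y^{l_{2k}})\pmod{z^m}.$$
Column $(j,j')$ of $Y$ is divisible by $z^{h(j)+h(j')}$, so Lemma 4.2 applies with $\beta=b^2$.

Expand $\Lambda'(\pi_{n_1}(Y),\dots,\pi_{n_{2k}}(Y))$ by multilinearity. The leading term has $\mathbf l=\mathbf n$ and coefficient $1$. Every other term has $\sum_il_i<\sum_in_i$, and so vanishes modulo $z^m$. Thus
$$\Lambda'\big(\pi_{n_1}(Y),\dots,\pi_{n_{2k}}(Y)\big)\equiv\Phi(\mathbf n)\pmod{z^m}.$$
The left side has order at least $\sum_i\sigma(n_i)$, while $\operatorname{ord}\Phi(\mathbf n)<m$ by (4). It follows that
$$\operatorname{ord}\Phi(\mathbf n)\ge\sum_{i=1}^{2k}\sigma(n_i). \tag{5}$$

*Comparison.* Let $\rho(n)=\sigma(n)-2D(2n)$. Inequalities (3), (4) and (5) give $\sum_i\rho(n_i)\le0$. Since $\rho(n)\to\infty$, the constant
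$$C=\sum_{u\in\Sigma^*}\max\{0,\,1-\rho(|u|)\}$$
is finite. The words $u_i$ are distinct because $\Delta(\mathbf w)\neq0$, so $\sum_i\rho(|u_i|)\ge k-C$. The same holds for the words $v_j$. Hence $2(k-C)\le0$, that is, $k\le C$. ∎

We can now prove Theorem 4.1.

*Proof.* For every $E$, we have $\deg f_E(x)\le2\,\mathrm{time}(x)+2$. By Propositions 3.2 and 4.3, $f_E$ is rational over $\mathbb C(z)$.

(1) For $E=Q\times\Gamma$, the degree of $f_E(x)$ is exactly $2\,\mathrm{time}(x)+2$. Define the degree of a rational function as the degree of its numerator minus that of its denominator. Degrees add under products, and the degree of a sum is at most the maximum. A fixed representation $f_E(x)=\lambda X_x\gamma$ therefore gives $\deg f_E(x)=O(|x|+1)$.

(2) For a synchronous machine, $f_{\rm acc}(x)=p_M(x)\,z^{2\,\mathrm{time}(x)+2}$. All sufficiently large Hankel minors of $f_{\rm acc}$ are zero polynomials. Evaluating them at $z=1$ shows that the Hankel matrix of $p_M$ has finite rank.

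(3) By (2), the rows $(p_M(uv))_v$ form a bounded subset of a finite-dimensional subspace of $\ell^\infty(\Sigma^*)$. Only finitely many of them can be pairwise at distance at least $2\varepsilon$. Words in different Myhill–Nerode classes of $L$ have rows at distance at least $2\varepsilon$. Hence $L$ has finitely many classes and is regular.

(4) By Equation (1), $f_E(x)\ne0$ exactly when $\Pi_E\varphi_t\ne0$ for some $t$. Thus $L=\{x:f_{\rm acc}(x)\ne0\}$, and its complement is $\{x:f_{\rm rej}(x)\ne0\}$. The theorem of [RR84] applies. ∎

Together with the machines for regular languages in Section 2.2, this determines the linear-time class.

**Corollary 4.4.** *For every $K$ with $\{0,1\}\subseteq K\subseteq\mathbb C$, we have* 1-BQLIN$_K=$ REG.

## 5. From Crossings to Communication

### 5.1. Main Result

We consider two-party quantum protocols with shared randomness and arbitrary local operations. The cost is the worst-case number of qubits exchanged. Fix a letter $\#\in\Sigma$.

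**Theorem 5.1 (Simulation).** *Let $M$ be a non-recurrent QTM running in time $T$. Let $n\ge1$ and $0<\eta<1$. There is a protocol, with Alice holding $x\in\Sigma^n$ and Bob holding $y\in\Sigma^n$, that accepts with probability within $\eta$ of $p_M(x\#^ny)$ and has cost*
$$O\!\left(\eta^{-2}\Big(1+\frac{T(3n)}n\Big)\log|Q|\right).$$

### 5.2. Splitting the Machine at a Boundary

Fix a cell $c$. Write the tape space as $\mathcal T=\mathcal T_A\otimes\mathcal T_B$, where $\mathcal T_A$ holds the cells up to $c$ and $\mathcal T_B$ holds the others. Write the head space $\ell^2(Q\times\mathbb Z)$ as
$$\mathcal L\oplus\mathcal Z_c\oplus\mathcal Z_{c+1}\oplus\mathcal R,$$
according as the position is less than $c$, equal to $c$, equal to $c+1$, or greater than $c+1$. The space $\mathcal Z=\mathcal Z_c\oplus\mathcal Z_{c+1}$ has dimension $2|Q|$.

On $\mathcal H_A=(\mathcal L\oplus\mathcal Z_c)\otimes\mathcal T$, the operator $U$ has the form $U_A\otimes I_{\mathcal T_B}$. On $\mathcal H_B=(\mathcal Z_{c+1}\oplus\mathcal R)\otimes\mathcal T$, it has the form $U_B\otimes I_{\mathcal T_A}$.

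**Lemma 5.2.** *There is a subspace $\mathcal G\subseteq\mathcal Z$, with orthogonal complement $\mathcal G^\perp$ in $\mathcal Z$, such that*
$$U\mathcal H_A\subseteq(\mathcal L\oplus\mathcal G)\otimes\mathcal T,\qquad U\mathcal H_B\subseteq(\mathcal G^\perp\oplus\mathcal R)\otimes\mathcal T.$$

*Proof.* Let $\Pi$ project onto $\mathcal Z\otimes\mathcal T$, and take $\xi\in\mathcal H_A$ and $\xi'\in\mathcal H_B$. The head moves by at most one cell, so $U\xi$ and $U\xi'$ can overlap only in the range of $\Pi$. Hence
$$\langle\Pi U\xi|\Pi U\xi'\rangle=\langle\xi|\xi'\rangle=0.$$
For bounded operators $A$ on $\mathcal T_A$ and $B$ on $\mathcal T_B$, it follows that
$$\langle\Pi U\xi|(A\otimes B)\Pi U\xi'\rangle=\langle\Pi UB^\dagger\xi|\Pi UA\xi'\rangle=0.$$
Taking $A\otimes B=|e\rangle\langle e'|$ for tape contents $e,e'$ shows that the vectors $(I\otimes\langle e|)\Pi U\xi$ and $(I\otimes\langle e'|)\Pi U\xi'$ of $\mathcal Z$ are orthogonal. Let $\mathcal G$ be the span of all vectors of the first kind. ∎

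The next lemma eliminates the part of the computation that stays on one side. It is a version for contractions of the transduction theorem of [BJY24].

**Lemma 5.3.** *Let $F:\mathcal X\oplus\mathcal V\to\mathcal Y\oplus\mathcal V$ be a contraction between finite-dimensional Hilbert spaces. There is a contraction $F^\downarrow:\mathcal X\to\mathcal Y$ such that, for any finite-dimensional auxiliary system,*
$$(F\otimes I)(\xi\oplus v)=\tau\oplus v\quad\Longrightarrow\quad(F^\downarrow\otimes I)\xi=\tau.$$

*Proof.* Consider the pairs $(\xi,\tau)$ such that $F(\xi\oplus v)=\tau\oplus v$ for some $v$. They form a linear subspace, on which $\|\tau\|\le\|\xi\|$. This subspace is therefore the graph of a contraction defined on a subspace of $\mathcal X$. Extend it by zero on the orthogonal complement. The statement with an auxiliary system follows by expanding in a basis of that system. ∎

### 5.3. The Protocol

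We can now prove Theorem 5.1.

*Proof.* Write $T$ for $T(3n)$. Using their shared randomness, the parties choose independently a uniform $c\in\{n,\dots,2n-1\}$ and a uniform $(T+1)$-th root of unity $z$. The initial tape is $|w_A\rangle\otimes|w_B\rangle$, where Alice knows $w_A$ and Bob knows $w_B$.

We keep only the cells in $[-T,3n+T]$, and compose $U$ with the projection onto head positions in that interval. This makes all spaces finite-dimensional and $U$ a contraction. It changes neither the vectors $\varphi_t$ nor the conclusion of Lemma 5.2.

*Step 1: a stationary solution.* Set
$$\Psi=\sum_{t=0}^Tz^t\varphi_t,\qquad\tau=P\Psi,$$
and write $\Psi=\Psi_{\mathcal L}\oplus v\oplus\Psi_{\mathcal R}$ with $v\in\mathcal Z\otimes\mathcal T$. Then
$$\Psi=\varphi_0+zUN\Psi,\qquad UN\Psi\perp\varphi_0, \tag{6}$$
where the orthogonality is non-recurrence.

Averaging over $z$ removes the cross terms between different times. Also, each head position belongs to $\{c,c+1\}$ for at most two values of $c$. Therefore
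$$\mathbb E\,\|\Pi_{\rm acc}\tau\|^2=p_M(x\#^ny),\qquad\mathbb E\,\|v\|^2\le\frac{2(T+1)}n. \tag{7}$$

*Step 2: local maps.* Introduce a new head state $|\mathrm{in}\rangle$. Let $\mathcal O_A$ and $\mathcal O_B$ be separate copies of $\mathcal L\oplus\mathcal Z_c$ and $\mathcal Z_{c+1}\oplus\mathcal R$, which will store halting components. Put $\mathcal O=\mathcal O_A\oplus\mathcal O_B$, and regard $\tau$ as a vector $\tau_A\oplus\tau_B$ of $\mathcal O\otimes\mathcal T$. Let $\alpha=|q_0,0\rangle|w_A\rangle$, which lies in $\mathcal L\otimes\mathcal T_A$ because $c>0$.

Alice has two maps
$$F_0,F_1:(\mathbb C|\mathrm{in}\rangle\oplus\mathcal Z_c\oplus\mathcal L)\otimes\mathcal T_A\to(\mathcal O_A\oplus\mathcal G\oplus\mathcal L)\otimes\mathcal T_A,$$
given by
$$
\begin{aligned}
F_0(|\mathrm{in}\rangle\omega\oplus\xi)&=P\xi\oplus zU_AN\xi,\\
F_1(|\mathrm{in}\rangle\omega\oplus\xi)&=P\xi\oplus\big(\langle w_A|\omega\rangle\,\alpha+z(I-|\alpha\rangle\langle\alpha|)U_AN\xi\big).
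\end{aligned}
$$
Bob has the map
$$F_B:(\mathcal Z_{c+1}\oplus\mathcal R)\otimes\mathcal T_B\to(\mathcal O_B\oplus\mathcal G^\perp\oplus\mathcal R)\otimes\mathcal T_B,\qquad F_B\xi=P\xi\oplus zU_BN\xi.$$
All three are contractions, and their codomains are correct by Lemma 5.2.

Let $\Theta=|w_B\rangle\langle w_B|$ and $\xi_0=|\mathrm{in}\rangle|w_A\rangle|w_B\rangle$. Decompose $v$ both as $v_c\oplus v_{c+1}$ and as $v_{\mathcal G}\oplus v_{\mathcal G^\perp}$. We have $|\varphi_0\rangle\langle\varphi_0|=|\alpha\rangle\langle\alpha|\otimes\Theta$. Projecting (6) onto the two subspaces of Lemma 5.2 thus gives
$$
\begin{aligned}
\big(F_1\otimes\Theta+F_0\otimes(I-\Theta)\big)(\xi_0\oplus v_c\oplus\Psi_{\mathcal L})&=\tau_A\oplus v_{\mathcal G}\oplus\Psi_{\mathcal L},\\
(F_B\otimes I)(v_{c+1}\oplus\Psi_{\mathcal R})&=\tau_B\oplus v_{\mathcal G^\perp}\oplus\Psi_{\mathcal R}.
\end{aligned}
$$

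Apply Lemma 5.3 with $\mathcal V=\mathcal L\otimes\mathcal T_A$ for Alice, separately on the ranges of $\Theta$ and $I-\Theta$. Apply it with $\mathcal V=\mathcal R\otimes\mathcal T_B$ for Bob. We obtain a contraction
$$S=\big(F_1^\downarrow\otimes\Theta+F_0^\downarrow\otimes(I-\Theta)\big)\oplus\big(F_B^\downarrow\otimes I\big)$$
from $(\mathbb C|\mathrm{in}\rangle\oplus\mathcal Z)\otimes\mathcal T$ to $(\mathcal O\oplus\mathcal Z)\otimes\mathcal T$, satisfying
$$S(\xi_0\oplus v)=\tau\oplus v. \tag{8}$$
In particular, $\|\tau\|\le1$.

*Step 3: iteration.* Take $k$ copies $\mathrm{in}_j$ and $\mathcal O_j$ of the input and output spaces, and one copy of $\mathcal Z$. We refer to these direct summands as *slots*. Let $S_j$ apply $S$ from the slots $\mathrm{in}_j,\mathcal Z$ to the slots $\mathcal O_j,\mathcal Z$. It leaves later input slots and earlier output slots unchanged, so it is a contraction. Put
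$$\hat\xi=\frac1{\sqrt k}\bigoplus_{j=1}^k\xi_0,\qquad\hat\tau=\frac1{\sqrt k}\bigoplus_{j=1}^k\tau,\qquad\chi=S_k\cdots S_1\hat\xi.$$
By (8),
$$S_k\cdots S_1\big(\hat\xi\oplus v/\sqrt k\big)=\hat\tau\oplus v/\sqrt k.$$
Hence the output component of $\chi$ is within $\|v\|/\sqrt k$ of $\hat\tau$. Both vectors have norm at most $1$. Letting $\Pi_{\rm acc}$ select the accepting configurations in the output slots, we get
$$\Big|\,\|\Pi_{\rm acc}\chi\|^2-\|\Pi_{\rm acc}\tau\|^2\Big|\le\frac{2\|v\|}{\sqrt k}. \tag{9}$$

*Step 4: implementation.* Each party holds one half of the tape and a private head register. Alice's register contains the input slots, the slot $\mathcal Z$ and her output slots. Bob's contains his output slots. A third register, the message, contains a copy of $\mathcal Z$.

Each of the three registers also has a state $|\mathrm{vac}\rangle$. We use only joint states in which exactly one of them is not in the vacuum. The parties can prepare $\hat\xi$ without communicating.

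To apply a contraction $F$, a party applies the isometry $\xi\mapsto F\xi\oplus(I-F^\dagger F)^{1/2}\xi$. The second component goes into a fresh private slot that is never used again. The isometry is extended by the identity on the other slots in use, and on the state in which both the party's head register and the message are in the vacuum. This is a local isometry, and it has no effect on the branches where the other party holds the head.

The map $S_j$ is implemented as follows.

1. Bob coherently computes the value of $\Theta$ into a fresh qubit and sends it.
2. Alice moves the $\mathcal Z_{c+1}$ component into the message. Controlled by the qubit, she applies $F_0^\downarrow$ or $F_1^\downarrow$ to the slots $\mathrm{in}_j,\mathcal Z_c$. She sends the message and returns the qubit.
3. Bob uncomputes the qubit, which is possible because his tape has not changed. He applies $F_B^\downarrow$ to the message, keeps the output component, and returns the message with its $\mathcal G^\perp$ component.
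4. Alice moves that component into her slot $\mathcal Z$. This is isometric, because the current content of that slot lies in $\mathcal G$.

The cost of $S_j$ is $2+2\lceil\log_2(2|Q|+1)\rceil$ qubits.

After $S_k$, each party tests whether it holds the head in an accepting output configuration. This test is local, since the scanned cell belongs to the same party. Bob sends his result, and Alice accepts if either test succeeds. Given $c$ and $z$, this happens with probability $\|\Pi_{\rm acc}\chi\|^2$.

By (7), (9) and the Cauchy–Schwarz inequality, the overall acceptance probability differs from $p_M(x\#^ny)$ by at most
$$2\sqrt{\frac{2(T+1)}{nk}}.$$
Taking $k=\lceil8(T+1)/(\eta^2n)\rceil$ completes the proof. ∎

### 5.4. Lower Bounds

Over the alphabet $\{0,1,\#\}$, define
$$
\begin{aligned}
\mathrm{IP}&=\Big\{x\#^ny:\ n\ge1,\ x,y\in\{0,1\}^n,\ \textstyle\sum_ix_iy_i\text{ is odd}\Big\},\\
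\mathrm{DISJ}&=\Big\{x\#^ny:\ n\ge1,\ x,y\in\{0,1\}^n,\ \textstyle\sum_ix_iy_i=0\Big\}.
\end{aligned}
$$

**Corollary 5.4.** *Let $M$ be a synchronous, or merely non-recurrent, QTM running in time $T$.*

1. *If $M$ recognizes $\mathrm{IP}$ with bounded error, then $T(3n)=\Omega(n^2)$.*
2. *If $M$ recognizes $\mathrm{DISJ}$ with bounded error, then $T(3n)=\Omega(n^{3/2})$.*

*Proof.* Theorem 5.1 with $\eta=\varepsilon/2$ gives a protocol with success probability at least $\frac12+\frac\varepsilon2$ and cost $O(1+T(3n)/n)$. For any fixed success probability above $\frac12$, quantum protocols with shared randomness need $\Omega(n)$ qubits for inner product modulo $2$ [Kre95, CDNT98]. They need $\Omega(\sqrt n)$ qubits for disjointness [Raz03]. ∎

A deterministic machine decides $\mathrm{IP}$ in linear time with two tapes, and in quadratic time with one. The quadratic cost of removing a tape therefore persists when the one-tape machine is quantum.

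## 6. Discussion of the Hypotheses

*Halting.* The time bound in Theorem 4.1 concerns only the state vector. The theorem therefore also covers the stronger convention under which every path must halt in time, where classical pumping is already available.

*Synchrony.* On an end-marked tape, the automaton of [KW97] recognizes a nonregular language in linear time, with bounded error and with branches that halt at different times. It satisfies neither the synchrony in part (3) of Theorem 4.1 nor the exactness in part (4). In our proof, synchrony is what makes evaluation at $z=1$ return the acceptance probability.

*Scope.* All time bounds here are worst-case, and we make no claim about expected time. Theorem 5.1 allows branches to halt at different times, but we have not proved it for machines that revisit their initial configuration.

## 7. Conclusion

The two classical limits of one-tape computation hold for quantum Turing machines in the model of Bernstein and Vazirani. Nonregular languages first appear at time $n\log n$, and a language that is linear on two tapes can require quadratic time on one.

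Two questions remain. One is to characterize the languages recognized in linear time with bounded error when branches may halt at different times. The other is whether the bound $\Omega(n^{3/2})$ for disjointness is attained up to a constant factor.

## References

- [Bar14] M. Bartha. Quantum Turing automata. *EPTCS* 143, 2014.
- [BJY24] A. Belovs, S. Jeffery, D. Yolcu. Taming quantum time complexity. *Quantum* 8, 2024. arXiv:2311.15873.
- [BPP26] K. Barsse, R. Péchoux, S. Perdrix. Quantum control and general recursion beyond the unitary case. *LICS*, 2026.
- [BR11] J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications*. Cambridge University Press, 2011.
- [BV97] E. Bernstein, U. Vazirani. Quantum complexity theory. *SIAM J. Comput.* 26, 1997.
- [BY23] A. Belovs, D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.
- [CDNT98] R. Cleve, W. van Dam, M. Nielsen, A. Tapp. Quantum entanglement and the communication complexity of the inner product function. *QCQC*, 1998.
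- [CK19] G. Chiribella, H. Kristjánsson. Quantum Shannon theory with superpositions of trajectories. *Proc. R. Soc. A* 475, 2019.
- [Dwo60] B. Dwork. On the rationality of the zeta function of an algebraic variety. *Amer. J. Math.* 82, 1960.
- [Gaj15] D. Gajser. Verifying time complexity of Turing machines. *Theoret. Comput. Sci.* 600, 2015.
- [GNVW12] D. Gross, V. Nesme, H. Vogts, R. F. Werner. Index theory of one dimensional quantum walks and cellular automata. *Commun. Math. Phys.* 310, 2012.
- [Har68] J. Hartmanis. Computational complexity of one-tape Turing machine computations. *J. ACM* 15, 1968.
- [Hen65] F. C. Hennie. One-tape, off-line Turing machine computations. *Inform. Control* 8, 1965.
- [KN97] E. Kushilevitz, N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.
- [Kob85] K. Kobayashi. On the structure of one-tape nondeterministic Turing machine time hierarchy. *Theoret. Comput. Sci.* 40, 1985.
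- [Kre95] I. Kremer. *Quantum Communication*. Master's thesis, Hebrew University, 1995.
- [Kuz26] O. Kuželka. Accepting-path counting at the one-tape $n\log n$ threshold. arXiv:2609.32959.
- [KW97] A. Kondacs, J. Watrous. On the power of quantum finite state automata. *FOCS*, 1997.
- [Pig09] G. Pighizzini. Nondeterministic one-tape off-line Turing machines and their time complexity. arXiv:0905.1271.
- [Rab63] M. O. Rabin. Probabilistic automata. *Inform. Control* 6, 1963.
- [Raz03] A. A. Razborov. Quantum communication complexity of symmetric predicates. *Izv. Math.* 67, 2003.
- [Rem21] Z. Remscrim. Lower bounds on the running time of two-way quantum finite automata and sublogarithmic-space quantum Turing machines. *ITCS*, 2021.
- [RR84] A. Restivo, C. Reutenauer. On cancellation properties of languages which are supports of rational power series. *J. Comput. System Sci.* 29, 1984.
- [Ser62] J.-P. Serre. Endomorphismes complètement continus des espaces de Banach $p$-adiques. *Publ. Math. IHÉS* 12, 1962.
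- [Tra64] B. A. Trakhtenbrot. Turing computations with logarithmic delay. *Algebra i Logika* 3, 1964.
- [TYL10] K. Tadaki, T. Yamakami, J. C. H. Lin. Theory of one-tape linear-time Turing machines. *Theoret. Comput. Sci.* 411, 2010. arXiv:cs/0310046.
- [Yam15] T. Yamakami. Complexity bounds of constant-space quantum computation. *DLT*, 2015. arXiv:1606.08764.
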